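# Symmetric Gröbner bases by Gaussian elimination and doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that finite Gröbner bases of symmetric ideals in $K[x_1,x_2,\dots]$ are computable. Row-reduce the permuted monomial multiples of the generators that lie in $K[x_1,\dots,x_n]$ and have degree at most $n$, and call the result $G_n$. Double $n$ until every element of $G_{2n}$ has remainder zero on division by $G_n$. Two elementary lemmas show that this process stops and that $G_n$ is then a Gröbner basis.

## 1. The theorem and earlier proofs

Let $K$ be a field and $R=K[x_1,x_2,\dots]$, and write $[n]=\{1,\dots,n\}$. Algorithms may use field operations and zero tests in $K$. An injection $\pi$ of the positive integers acts on $R$ by $x_i\mapsto x_{\pi i}$. An ideal is *symmetric* if it is stable under the group $\mathfrak S_\infty$ of all permutations.

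Order monomials lexicographically: $v<w$ if $v$ has the smaller exponent at the largest index where they differ. This is a well-order. Let $\operatorname{lm}f$ denote the largest monomial of $f\ne0$.

Aschenbrenner and Hillar [1, 2] write $v\preceq w$ if $v\le w$ and some $\sigma\in\mathfrak S_\infty$, called a *witness*, satisfies

$$\sigma v\mid w\qquad\text{and}\qquad \sigma t\le\sigma v\ \text{ for all monomials }t\le v.$$

A *reduction step* by a set $G$ cancels the leading term of $f$ by subtracting a term times $\sigma g$, where $g\in G$ and $\sigma$ witnesses $\operatorname{lm}g\preceq\operatorname{lm}f$. A set $G\subseteq I\setminus\{0\}$ is a *Gröbner basis* of a symmetric ideal $I$ if every nonzero $f\in I$ admits such a step. It is *minimal* if its leading monomials are pairwise $\preceq$-incomparable.

**Theorem** (the main theorem of [2]). *There is an algorithm that, given $f_1,\dots,f_m\in R$, computes a finite minimal Gröbner basis $G$ of the symmetric ideal $I$ they generate. A polynomial lies in $I$ if and only if its reduction by $G$ is $0$, whichever reduction steps are chosen.*

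### Earlier proofs

Cohen proved that symmetric ideals are finitely generated up to symmetry [6], and later gave a Buchberger algorithm in this setting [7]. See [13] for the history, including Emmott's contribution. The results were rediscovered in [1, 2], and the finiteness proof was streamlined in [14]. The arXiv version of [2] omits the proofs of correctness and termination.

The simplest complete proof I know is that of Brouwer and Draisma [4], as presented in [8, Chapter 2] and [13]. It first replaces permutations by increasing maps and then uses:

1. Higman's lemma [12], usually proved by a minimal bad sequence argument [18];
2. Buchberger's criterion in infinitely many variables;
3. equivariance of S-polynomials, which gives an equivariant criterion;
4. an effective decomposition of a product of two orbits into finitely many diagonal orbits;
5. a completion procedure on the resulting S-pairs.

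The truncated algorithm of [13, 15] and the width-$2W$ stabilization test of Morrow and Nagel [17, §3] are deduced from such an equivariant criterion. The generalizations in [9, 10] also adapt Buchberger's algorithm.

### What is new

The contribution is the stopping test of Lemma 2 and the proof built on it. We truncate the number of variables and the degree together, and we keep the full symmetric group when doing so. The truncations are then finite-dimensional vector spaces that are visibly compatible with renaming variables.

As a result, items 2–4 are replaced by one short lemma about linear spans, and item 5 disappears. The algorithm enumerates no pairs, never adds a remainder to a basis, and calls no classical Gröbner basis routine. Item 1 is replaced by a direct induction, which works because exponents are totally ordered. No cited result is used in the proof, not even Hilbert's basis theorem. I make no claim of efficiency.

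Several ingredients have precedents. Row-reducing multiples of the generators is the Macaulay matrix method [5, 16]. Cancelling equal leading terms is the idea behind Buchberger's criterion and Bergman's diamond lemma [3]. The observation that two $n$-sets of variables fit into $2n$ variables is used in [4, 17]. Lemma 1 is a special case of Higman's lemma, and cutting words at their large letters is a known device; see, for example, [11].

## 2. The algorithm

**Shifts.** A *shift* is a linear map $\alpha\colon f\mapsto u\cdot\pi f$, where $u$ is a monomial and $\pi$ is a strictly increasing map of the positive integers. Shifts are closed under composition and preserve the strict order of monomials. Hence

$$\operatorname{lm}(\alpha f)=\alpha(\operatorname{lm}f).$$

Write $v\sqsubseteq w$ if $w=\alpha v$ for some shift $\alpha$. A finite search finds such an $\alpha$ or shows that none exists. Indeed, if $x_r$ and $x_s$ are the last variables of $v$ and $w$, only the increasing maps $[r]\to[s]$ need to be tried. (For the monomial $1$, take the last index to be $0$.)

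**Division.** Let $G$ be a finite set of monic polynomials. To *divide* $f$ by $G$, repeatedly cancel its leading term with a scalar multiple of some $\alpha g$, where $\alpha$ is a shift, $g\in G$ and $\operatorname{lm}(\alpha g)=\operatorname{lm}f$. Leading monomials decrease, so the process ends with a *remainder*. If $f\neq0$ has remainder $0$, then $f$ is a linear combination of polynomials $\alpha g$ with $\operatorname{lm}(\alpha g)\le\operatorname{lm}f$.

**Truncations.** We may assume that all $f_i$ are nonzero. The ideal $I$ is spanned over $K$ by the products $u\cdot\sigma f_i$, with $u$ a monomial and $\sigma\in\mathfrak S_\infty$. For a finite set $A$ of indices, put

$$V_A=\operatorname{span}_K\{\,u\cdot\sigma f_i\ :\ u\cdot\sigma f_i\in K[x_a:a\in A],\ \ \deg(u\cdot\sigma f_i)\le|A|\,\}.$$

Write $V_n=V_{[n]}$. Then $V_1\subseteq V_2\subseteq\cdots$, and the union is $I$. Every injection $\pi$ agrees on $A$ with a permutation, so

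$$\pi V_A=V_{\pi A}.\tag{1}$$

The spanning set of $V_n$ is finite and can be listed. Gaussian elimination gives its reduced echelon basis $G_n$, which consists of monic polynomials with distinct leading monomials. Each nonzero $h\in V_n$ is a linear combination of elements of $G_n$ with leading monomials at most $\operatorname{lm}h$, and one of them has leading monomial exactly $\operatorname{lm}h$.

> **Algorithm.** Start with any $n\ge1$ such that all $f_i$ lie in $K[x_1,\dots,x_n]$ and have degree at most $n$. Divide each element of $G_{2n}$ by $G_n$. If all remainders are $0$, return $G_n$. Otherwise double $n$ and repeat.

## 3. The algorithm stops

**Lemma 1.** *Every infinite sequence of monomials $w_1,w_2,\dots$ contains a pair $w_i\sqsubseteq w_j$ with $i<j$.*

*Proof.* A *word* is a finite sequence of nonnegative integers. Say that a word $a$ *embeds* in a word $b$ if $a$ is entrywise at most some subsequence of $b$. Embedding is transitive and compatible with concatenation. If the exponent word of $v$ embeds in that of $w$, then $v\sqsubseteq w$.

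It therefore suffices to prove the following by induction on $d=0,1,2,\dots,\infty$:

*Every infinite sequence of words with entries $<d$ has an infinite ascending subsequence, that is, one in which each word embeds in the next.*

For $d=0$, all the words are empty. Let $d>0$.

Suppose first that, for some integer $0\le e<d$, the number of entries $\ge e$ is bounded along the sequence. Pass to a subsequence on which this number is a constant $k$. Each word then has the form

$$b_0\,c_1\,b_1\cdots c_k\,b_k,$$

where the $c_j$ are integers and the $b_j$ are words with entries $<e$. Passing to subsequences $2k+1$ times, make each $c_j$ nondecreasing and, by induction, each $b_j$ ascending. The whole words then ascend.

Otherwise, the number of entries $\ge e$ is unbounded for every $0\le e<d$. Take any word $a$ of the sequence, and let $e$ be its largest entry, or $0$ if $a$ is empty. Some later word has at least as many entries $\ge e$ as $a$ has entries, so $a$ embeds in it. Repeating this gives an ascending subsequence. ∎

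Suppose now that the algorithm runs forever. At each value of $n$ it finds a nonzero remainder $r_n\in I$. Since $r_n$ cannot be divided further, no nonzero $h\in V_n$ satisfies $\operatorname{lm}h\sqsubseteq\operatorname{lm}r_n$.

The spaces $V_n$ exhaust $I$, so among the values visited we can choose $n_1<n_2<\cdots$ with $r_{n_i}\in V_{n_{i+1}}$. Then $\operatorname{lm}r_{n_i}\not\sqsubseteq\operatorname{lm}r_{n_j}$ for all $i<j$, contradicting Lemma 1.

## 4. The output is correct

**Lemma 2.** *Suppose the algorithm returns $G_n$. Then for every nonzero $f\in I$ there is $g\in G_n$ with $\operatorname{lm}g\sqsubseteq\operatorname{lm}f$.*

*Proof.* Let $P=\{\alpha g:\alpha\text{ a shift},\ g\in G_n\}\subseteq I$. For a monomial $w$, let $U_w$ be the span of the elements of $P$ with leading monomial $<w$. We claim that

$$p,q\in P,\quad \operatorname{lm}p=\operatorname{lm}q=w\quad\Longrightarrow\quad p-q\in U_w.\tag{2}$$

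Assume $p\ne q$. Write $p=tu\cdot\pi g$ and $q=tv\cdot\rho g'$, where $g,g'\in G_n$, the maps $\pi,\rho$ are increasing, and $t,u,v$ are monomials with $u,v$ coprime. Choose a set $A\supseteq\pi[n]\cup\rho[n]$ of size $2n$, and an increasing map $\theta$ with $\theta[2n]=A$.

Since $u\operatorname{lm}(\pi g)=v\operatorname{lm}(\rho g')$, we have $u\mid\operatorname{lm}(\rho g')$ and $v\mid\operatorname{lm}(\pi g)$. So $u$ and $v$ have degree at most $n$ and involve only variables indexed by $A$. By (1), both $u\cdot\pi g$ and $v\cdot\rho g'$ lie in $V_A=\theta V_{2n}$. Therefore

$$p-q=t\cdot\theta h\qquad\text{for some nonzero }h\in V_{2n}.$$

Expand $h$ in the echelon basis $G_{2n}$, all of whose elements have remainder $0$. This writes $h$ as a linear combination of elements of $P$ with leading monomials at most $\operatorname{lm}h$. Applying the shift $t\cdot\theta$ writes $p-q$ as a linear combination of elements of $P$ with leading monomials at most $\operatorname{lm}(p-q)<w$. This proves (2).

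Next, $P$ spans $I$. Indeed, $\sigma f_i\in V_{\sigma[n]}=\pi V_n$ for any increasing $\pi$ with $\pi[n]=\sigma[n]$, so every product $u\cdot\sigma f_i$ is a shift of an element of $V_n$.

Given a nonzero $f\in I$, write it as a linear combination of elements of $P$ whose largest leading monomial $w$ is as small as possible. Fix $p\in P$ with $\operatorname{lm}p=w$. By (2), $f\in cp+U_w$ for some $c\in K$, and the minimality of $w$ forces $c\neq0$. Hence $\operatorname{lm}f=\operatorname{lm}p$, as required. ∎

## 5. Proof of the theorem

It remains to translate Lemma 2 into the conventions of [2] and to discard redundant elements.

For a permutation $\sigma$ and a monomial $v$, the condition that $\sigma t\le\sigma v$ for all $t\le v$ is equivalent to

$$\sigma j<\sigma i\quad\text{whenever }j<i\text{ and }x_i\mid v.\tag{3}$$

For necessity, take $t=vx_j/x_i$. For sufficiency, let $t<v$, and let $i$ be the largest index where they differ. Then $x_i\mid v$. By (3), $\sigma i$ is the largest index where $\sigma t$ and $\sigma v$ differ, so $\sigma t<\sigma v$.

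Let $x_r$ and $x_s$ be the last variables of $v$ and $w$. Three facts follow from (3).

* **The relation $\preceq$ is decidable, and witnesses can be found.** A witness for $v\preceq w$ maps $[r]$ into $[s]$, and only its restriction to $[r]$ matters.
* **The relation $\preceq$ is transitive.** Let $\sigma$ witness $v\preceq w$ and $\tau$ witness $w\preceq z$. Then $\tau\sigma v\mid z$. Since $x_i\mid v$ implies $x_{\sigma i}\mid w$, the permutation $\tau\sigma$ satisfies (3).
* **If $v\sqsubseteq w$, then $v\preceq w$.** Let $w=\alpha v=u\cdot\pi v$. We have $v\le w$, since otherwise $v>\alpha v>\alpha^2v>\cdots$. Any permutation that agrees with $\pi$ on $[r]$ is a witness.

By Section 3, the algorithm returns a finite set $G_n\subseteq I$. By Lemma 2 and the third fact, it is a Gröbner basis. Let $G$ consist of the elements of $G_n$ whose leading monomials are $\preceq$-minimal among those of $G_n$. By the first two facts, $G$ is computable and is a minimal Gröbner basis.

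A reduction step by $G$ preserves the class of a polynomial modulo $I$, and either gives $0$ or lowers the leading monomial. So every reduction ends. If $f\in I$, it can end only at $0$, because every nonzero element of $I$ admits a further step. If $f\notin I$, it cannot end at $0$, even if lower terms are reduced as well. ∎

## 6. Two examples

**A run of the algorithm.** Take the generators $x_1+x_2$ and $x_1x_2$ from [2], with $\operatorname{char}K\ne2$. Then

$$G_2=\{x_1^2,\ x_2+x_1,\ x_1x_2,\ x_2^2\}.$$

Since $2x_1=(x_1+x_2)+(x_1+x_3)-(x_2+x_3)$, for $n\ge3$ the set $G_n$ consists of all nonconstant monomials of degree at most $n$ in $x_1,\dots,x_n$. The test fails at $n=2$ and succeeds at $n=4$. Discarding redundant elements leaves $G=\{x_1\}$.

**The level $2n$ cannot be replaced by $2n-2$.** For $n\ge2$, take the generators $x_1^n-1$ and $x_1\cdots x_n$. Every variable is a unit modulo $I$, so $I=R$. The set

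$$G_n=\{x_1^n-1,\ \dots,\ x_n^n-1,\ x_1\cdots x_n\}$$

is not a Gröbner basis, because it does not reduce $1$.

The basis $G_{2n-2}$ consists of the polynomials $u(x_i^n-1)$ and $u\,x_{i_1}\cdots x_{i_n}$ in the first $2n-2$ variables, where $u$ is a monomial of degree at most $n-2$ and $i_1<\dots<i_n$. Leading monomials of the first kind involve fewer than $n$ variables and have exactly one exponent $\ge n$. Those of the second kind have no exponent $\ge n$. Thus each of these polynomials is the only shift of an element of $G_n$ with its leading monomial, and each has remainder $0$ on division by $G_n$.
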